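\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Mer}{\operatorname{Mer}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Neighborhoods in homogeneous spaces]{A short proof of Koll\'ar's theorem
on \\ neighborhoods in homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $Z$ be a compact subvariety of a complex homogeneous space $X$ and
$D\supset Z$ a small Euclidean open set. How much of $X$ can be recovered from
$D$? If $Z$ lies in a fiber of an equivariant fibration, then $D$ inherits
local holomorphic functions from the base. Otherwise $D$ tends to behave like
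$X$ itself.
\begin{itemize}
\item Formal meromorphic functions along $Z$ are rational if $X$ is a
projective space \cite{Hir68, HM68} or a Grassmannian \cite{BH82}. For other
projective homogeneous spaces see \cite{Cho69} and \cite[Chap.13]{Bad04}.
\item For any simply connected $X$, projective or not, Koll\'ar \cite{Kol13}
proved that such a fibration is the only obstruction. His theorem covers
meromorphic functions, sections of sheaves and fundamental groups.
\end{itemize}

This note gives a short proof of the whole of Koll\'ar's theorem, using only
textbook results. We first replace $Z$ by one curve that meets every divisor.
The statements on fundamental groups, which are the hardest part of
\cite{Kol13}, then come from two remarks: the subgroup in question is normal,
and it contains a loop around each boundary divisor.

\begin{defn}\label{defn}
Throughout, $G$ is a connected algebraic group over $\CC$ and $X=G/H$ is a quasi
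projective, simply connected, homogeneous space of dimension $n\geq 1$. We write
$q:G\to X$ for the quotient map and $o:=q(1)$. Since $G/H^{\circ}\to X$ is a
connected covering space, {\it $H$ is connected.}

Following \cite{Kol13}, an irreducible subvariety of $X$ is {\it degenerate} if
it lies in a fiber of $G/H\to G/K$ for some algebraic subgroup
$H\subset K\subsetneq G$, and {\it nondegenerate} if there is no such $K$.
\end{defn}

We keep the numbering of the conditions in \cite[Thm.2]{Kol13}.

\begin{thm}\label{main}
Let $Z\subset X$ be an irreducible, compact subvariety. For all small enough
connected, Euclidean open sets $D\supset Z$, the sixteen conditions below are
equivalent.
\smallskip

\noindent (Finiteness, for analytic sheaves on $D$)
\begin{enumerate}
\item Holomorphic functions on $D$ are constant.
\item Every line bundle $L$ satisfies $h^0(D,L)<\infty$.
\item Every line bundle $L$ satisfies $h^0(D,L^m)=O(m^n)$.
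\item Every torsion free coherent sheaf $E$ satisfies $h^0(D,E)<\infty$.
\end{enumerate}
(Isomorphisms, for algebraic sheaves on $X$)
\begin{enumerate}\setcounter{enumi}{4}
\item The restriction $H^0(X,L)\to H^0(D,L|_D)$ is bijective for all line
bundles $L$.
\item The same is true of all reflexive coherent sheaves.
\item Meromorphic functions on $D$ are rational.
\item Each connected, finite, \'etale cover $p:\tilde D\to D$ satisfies
{\rm (1--7)}, with pull-back in place of restriction.
\end{enumerate}
(Fundamental groups) For every nonempty Zariski open $X^0\subset X$, the
following groups map onto $\pi_1(X^0)$.
\begin{enumerate}\setcounter{enumi}{8}
\item $\pi_1(D\cap X^0)$.
\item $\pi_1\bigl(p^{-1}(X^0)\bigr)$, for each $p:\tilde D\to D$ as in {\rm (8)}.
\item $\pi_1(gZ\cap X^0)$, for general $g\in G$.
\item $\pi_1\bigl((g\circ v)^{-1}(X^0)\bigr)$, for each finite surjection
$v:\tilde Z\to Z$ from an irreducible variety and general $g\in G$.
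\end{enumerate}
(Geometry of $Z$)
\begin{enumerate}\setcounter{enumi}{12}
\item $Z$ meets every prime divisor of $X$.
\item Any two points of $X$ lie on a connected, finite union of translates of
$Z$.
\item Any two points of $X$ lie on a connected union of at most $2n$ translates
of $Z$.
\item $Z$ is nondegenerate.
\end{enumerate}
\end{thm}

\begin{say}[Comments]
If $Z$ is nondegenerate, we prove (\ref{main}.1--15) for every connected open
$D\supset Z$. Smallness of $D$ is needed only for the converse.

{\it General} $g$ means all $g$ in a dense Zariski open subset of $G$, which
depends on $X^0$ and $v$. (It has to depend on $v$: take $Z=X=\PP^1$, $X^0=\CC^*$
and the double cover branched at $g^{-1}(0)$ and $g^{-1}(\infty)$.)

The proof gives (\ref{main}.15) with $n$ translates instead of $2n$. This was
expected in \cite[Par.3]{Kol13}, where it is also suggested that a still smaller
linear bound might hold. Example \ref{sharp} shows that $n$ is optimal.
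\end{say}

\begin{say}[Relation to earlier proofs]
The proof of (\ref{main}.12) in \cite[Sec.5]{Kol13} forms the covering space of
$X^0$ given by the image subgroup and lifts general chains of translates to it.
This shows that the cover is finite, so it extends to a branched cover of $X$.
The branch divisor then yields a chain that does not lift. The generalization in
\cite{Kol14} has the same plan. None of these steps is needed in Proposition
\ref{lef.prop}.

That $\pi_1(X^0)$ is accounted for by loops around the boundary is noted, as
motivation, in \cite[Par.3]{Kol13}. Normality turns this into a proof. Arguments
with meridians and with the normal subgroup coming from a general fiber go back
to Zariski and van Kampen; see \cite[Sec.1]{Nor83}. The hypotheses that we use,
connected stabilizers and meeting every divisor, also drive the Chow-type
criterion of \cite[Sec.3]{Hal26} for the rationality of formal functions on
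projective varieties.

For (\ref{main}.1--4) we keep the idea, due to \cite{Nad91} and used in
\cite[Sec.2]{Kol13} and \cite[Sec.3]{Huc14}, of propagating an order of vanishing
along a chain. In \cite{Kol13} each step rests on embedding the quotients of the
symbolic powers of $I_Z$ into trivial sheaves, by means of differential
operators. Here each step is a division by a power of the parameter on a product
$(\mbox{disc})\times(\mbox{curve})$. This is an elementary instance of
differentiating along a family, as in \cite{EKL95}.

The parameter spaces of chains are replaced by products of subsets of $G$, as in
the standard lemma on subgroups generated by irreducible sets
\cite[I.2.2]{Bor91}. The remaining, formal, steps (Paragraph \ref{degen}, the
induction on the rank in Paragraph \ref{finite} and Section \ref{iso.sec}) follow
\cite{Kol13}, with some shortcuts.
\end{say}

\begin{say}[A degenerate $Z$ satisfies none of (\ref{main}.1--15)]\label{degen}
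Assume that $\rho:X\to G/K$ maps $Z$ to a point, where $K\neq G$. Then
$\dim G/K\geq 1$. Each translate of $Z$ is also mapped to a point, so
(\ref{main}.14--15) fail.

On an affine neighborhood $V$ of $\rho(Z)$, choose a regular function that
vanishes at $\rho(Z)$ and takes the value $1$ somewhere. Let $f$ be its pull-back
to $\rho^{-1}(V)$. The closure $B\subset X$ of $(f=1)$ is a nonzero divisor that
misses $Z$, so (\ref{main}.13) fails.

Set $X^0:=\rho^{-1}(V)\setminus B$ and let $D\subset (|f|<1)\subset X^0$. The
powers of $f$ are linearly independent on $D$, so (\ref{main}.1--4) fail. The
function $\exp\bigl(1/(1-f)\bigr)$ is holomorphic on $X^0$ with an essential
singularity along $B$. Its restriction to $D$ is therefore not rational, and
(\ref{main}.5--8) fail.

Finally, the winding number of $f$ about $1$ is a homomorphism
$\pi_1(X^0)\to{\mathbb Z}$. It is nonzero on a small loop around $B$. It is zero
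on loops in $D$, where $|f|<1$, and on loops in $gZ\cap X^0$, where $f$ is
constant. Thus (\ref{main}.9--12) fail. \qed
\end{say}

It remains to derive (\ref{main}.1--15) from (\ref{main}.16). We are free to
replace the pair $Z\subset D$ by a translate whenever this is convenient.

\section{Chains of translates}\label{chain.sec}

\begin{lem}\label{prod.lem}
Let $Z\ni o$ be nondegenerate and set $Y:=q^{-1}(Z)$. If each of $Y_1,\dots,Y_n$
is either $Y$ or $Y^{-1}$, then the product $Y_1\cdots Y_n$ contains a dense
Zariski open subset of $G$.
\end{lem}

Proof. Since $H$ is connected, $Y$ is irreducible. Also $H\subsetneq Y$, because
a point is degenerate. The Zariski closures $T_i$ of the constructible sets
$Y_1\cdots Y_i$ are thus irreducible, and
$$
H\subsetneq T_1\subset T_2\subset\cdots\subset T_n\subset G.
$$
If $T_i\neq T_{i+1}$ for all $i<n$, then $T_n=G$, since $\dim G-\dim H=n$. If
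$T_i=T_{i+1}$, then $T_iy\subset T_i$, hence $T_iy=T_i$, for all $y\in Y_{i+1}$.
So the algebraic subgroup $K:=\{g: T_ig=T_i\}$ contains $Y$. That is,
$H\subset K$ and $Z\subset K/H$. Therefore $K=G$, and so $T_i=G$. \qed

\begin{say}[Proof of (\ref{main}.16) $\Rightarrow$ (\ref{main}.14--15)]
\label{chains}
We may assume that $o\in Z$, and it is enough to join $o$ to any point $go$. The
product of two dense Zariski open subsets of $G$ is all of $G$. By Lemma
\ref{prod.lem} we can therefore write
$$
g=a_1^{-1}b_1\cdots a_n^{-1}b_n\quad\mbox{with}\quad a_i,b_i\in Y.
$$
Set $g_0:=1$ and $g_i:=g_{i-1}a_i^{-1}b_i$. The translate $g_{i-1}a_i^{-1}Z$
contains both $g_{i-1}o$ and $g_io$. These $n$ translates join $o$ to $go$. \qed
\end{say}

The next lemma proves (\ref{main}.13), and lets us work with curves from now on.

\begin{lem}\label{curve.lem}
A compact, nondegenerate $Z$ contains an irreducible, compact curve $C$ that
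meets every prime divisor of $X$. Such a curve is nondegenerate.
\end{lem}

Proof. Embed $Z$ in some $\PP^N$. By Bertini's theorem, $\dim Z-1$ general
hyperplanes cut out an irreducible, reduced curve $C\subset Z$.

Let $B\subset X$ be a prime divisor. Applying (\ref{main}.14) to a point on $B$
and a point off $B$, we find a translate $gZ$ that meets $B$ without lying in it.
Then $g^{-1}B$ restricts to a nonzero, effective Cartier divisor on $Z$. Its
degree in $\PP^N$ is the intersection number $(g^{-1}B\cdot C)$, which is thus
positive. Since $G$ is connected, $(B\cdot C)=(g^{-1}B\cdot C)>0$, so $C$ meets
$B$. The last claim follows from Paragraph \ref{degen}, applied to $C$. \qed
\medskip

The following example is not used later. It rests on the classical fact, due to
Sylvester, that $x^{k-1}y$ is not a sum of fewer than $k$ powers of linear forms.

\begin{exmp}\label{sharp}
Let $V$ be the space of forms of degree $k\geq 1$ in $x,y$. Let $X$ consist of
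the pairs $([\ell],\,P\bmod \ell^k)$, where $\ell\neq 0$ is a linear form and
$P\in V$. This is a vector bundle over $\PP^1$. It has dimension $n=k+1$ and is
homogeneous under $V\rtimes \mathrm{SL}_2$. The translates of the zero section
$Z$ are the sections $Z_P$ obtained by fixing $P$, and $Z_P$ meets $Z_Q$ iff
$P-Q$ is a $k$th power. The $k$th powers span $V$, so $Z$ satisfies
(\ref{main}.14).

A chain of $r$ translates from $([x],0)$ to $([x],x^{k-1}y)$ gives an identity
$$
x^{k-1}y+cx^k=\textstyle\sum_{i=1}^{j}c_i(y-a_ix)^k
\quad\mbox{with}\quad j\leq r-1.
$$
The operator $\prod_i(\partial_x+a_i\partial_y)$ kills the right side. It sends
the left side to $y\,\partial_x^j(x^{k-1})$ plus a polynomial in $x$. Hence
$j\geq k$ and $r\geq n$.
\end{exmp}

\section{The finiteness conditions}\label{fin.sec}

In the next two statements $D\subset X$ is a connected open set, $s\neq 0$ is a
holomorphic section of a line bundle $L$ on $D$, and $C\subset D$ is an
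irreducible, compact curve. We write $\ord_x s$ for the order of vanishing of $s$
at $x$. Note that orders do not decrease under pull-back by a holomorphic map.

\begin{lem}\label{step.lem}
For all $x,x'\in C$ we have $\ord_x s\leq \ord_{x'}s+\deg L|_C$.
\end{lem}

Proof. Pick a tangent vector at $x'$ on which the lowest order term of $s$ is
nonzero. It comes from the Lie algebra of $G$. So there is a holomorphic arc
$t\mapsto g_t\in G$ with $g_0=1$, such that $s(g_tx')$ has order exactly
$\ord_{x'}s$ at $t=0$.

Let $u:\bar C\to C$ be the normalization. For a small disc $\Delta$ we have a map
$$
\Delta\times\bar C\to D,\qquad (t,c)\mapsto g_tu(c).
$$
Write the pull-back of $s$ as $t^k\sigma$, where $\sigma$ is holomorphic and $k$
is maximal. By the choice of the arc, $k\leq\ord_{x'}s$. The restriction
$\sigma_0$ of $\sigma$ to $\{0\}\times\bar C$ is a nonzero section of $u^*L$, so
it has $\deg L|_C$ zeros, counted with multiplicity. If $u(c)=x$, then
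$$
\ord_xs\leq k+\ord_{(0,c)}\sigma\leq k+\ord_c\sigma_0
\leq \ord_{x'}s+\deg L|_C. \qed
$$

\begin{prop}\label{ord.prop}
If $C$ is nondegenerate and $o\in C$, then $\ord_os\leq n\deg L|_C$.
\end{prop}

Proof. Let $\Omega\subset G$ be a connected, Euclidean open neighborhood of $1$
with $\Omega C\subset D$. Then $\deg L|_{gC}=\deg L|_C$ for $g\in\Omega$. Set
$Y:=q^{-1}(C)$. For $(y_1,\dots,y_n)\in Y\times\cdots\times Y$ write $g_0:=1$ and
$g_i:=y_1\cdots y_i$.

The morphism $(y_1,\dots,y_n)\mapsto g_no\in X$ has irreducible source, and it is
dominant by Lemma \ref{prod.lem}. So it is a submersion on a Zariski open subset
that is dense in the Euclidean topology. The tuples with
$g_1,\dots,g_n\in\Omega$ form a Euclidean neighborhood of $(1,\dots,1)$, whose
image therefore contains a nonempty open subset of $D$. Hence one of these tuples
satisfies $s(g_no)\neq 0$.

For this tuple, the curve $g_{i-1}C\subset D$ contains $g_{i-1}o$ and $g_io$.
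Apply Lemma \ref{step.lem} to these two points and sum over $i=1,\dots,n$. \qed

\begin{say}[Proof of (\ref{main}.16) $\Rightarrow$ (\ref{main}.1--4), for $D$ and
its covers]\label{finite}
Take $C\subset Z$ as in Lemma \ref{curve.lem}; we may assume that $o\in C$. Let
$p:\tilde D\to D$ be a connected, finite, \'etale cover (possibly the identity),
$\tilde o\in p^{-1}(o)$ a point and $L$ a line bundle on $\tilde D$.

Let $N$ be the norm of $L$, that is, the line bundle on $D$ with fibers
$N_x=\bigotimes_{p(y)=x}L_y$. Set $d:=\max\{0,\deg N|_C\}$. If $s$ is a nonzero
section of $L^m$, where $m\geq 1$, then the product of its local branches is a
nonzero section of $N^m$. The order of this product at $o$ is at least
$\ord_{\tilde o}s$. Thus $\ord_{\tilde o}s\leq nmd$ by Proposition
\ref{ord.prop}. A section of $L^m$ is therefore determined by its Taylor
polynomial of degree $nmd$ at $\tilde o$, and
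$$
h^0(\tilde D,L^m)\leq\binom{n+nmd}{n}.
$$
This gives (\ref{main}.2--3). For $L=\OO_{\tilde D}$ we have $d=0$, which gives
(\ref{main}.1).

We prove (\ref{main}.4) by induction on the rank. We may assume that $E$ has a
nonzero section. Let $E_1\subset E$ be the saturation of the subsheaf that it
generates. Then $E/E_1$ is torsion free of smaller rank. The sheaf $E_1$ injects
into its double dual, which is reflexive of rank $1$ on a manifold, hence a line
bundle. So $h^0(E_1)$ and $h^0(E/E_1)$ are finite, and so is $h^0(E)$. \qed
\end{say}

\section{Meromorphic functions and sections}\label{iso.sec}

Let $Z$ be nondegenerate and $p:\tilde D\to D$ as in Paragraph \ref{finite}. We
verify (\ref{main}.5--7) for $\tilde D$, which proves (\ref{main}.5--8). We use
(\ref{main}.10), whose proof in Section \ref{lef.sec} depends only on Section
\ref{chain.sec}.

\begin{say}[Proof of (\ref{main}.7)]
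View the field $\Rat(X)$ of rational functions as a subfield of the field
$\Mer(\tilde D)$ of meromorphic functions. Let $f_1,\dots,f_n$ be a transcendence
basis of $\Rat(X)$ and $\phi\in\Mer(\tilde D)$. We start with Siegel's counting
argument. Let $A$ be the sum of the polar divisors of $\phi,f_1,\dots,f_n$ on
$\tilde D$. The $\binom{m+n+1}{n+1}$ monomials of degree $\leq m$ in these
functions are sections of $\OO_{\tilde D}(A)^m$. By Paragraph \ref{finite} they
are linearly dependent for large $m$. So $\phi$ is algebraic over $\Rat(X)$.

Let $P\in\Rat(X)[T]$ be its monic minimal polynomial. Choose a nonempty affine
open $X^0\subset X$ on which the coefficients of $P$ are regular and the
discriminant has no zeros. Then $X':=(P=0)\subset X^0\times\CC$ is irreducible,
so it is a connected covering space of $X^0$ of degree $\deg P$. Being a root of
$P$, the function $\phi$ is holomorphic on $p^{-1}(X^0)$, and $(p,\phi)$ lifts
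$p^{-1}(X^0)\to X^0$ to $X'$. By (\ref{main}.10), $\pi_1(X')\to\pi_1(X^0)$ is
onto. Hence $\deg P=1$ and $\phi\in\Rat(X)$. \qed
\end{say}

\begin{say}[Proof of (\ref{main}.5--6)]
Let $L$ be a line bundle on $X$. Pull-back of sections is clearly injective. Let
$s\in H^0(\tilde D,p^*L)$. Dividing $s$ by a nonzero rational section of $L$ and
using (\ref{main}.7), we see that $s$ is the pull-back of a rational section of
$L$. The polar divisor of the latter misses $D$, so it is zero by
(\ref{main}.13). This proves (\ref{main}.5).

Let $F$ be reflexive. Since $X$ is quasi projective, the dual of $F$ has a
presentation by finite direct sums of line bundles. Dualizing it gives an exact
sequence $0\to F\to E_0\to E_1$, where $E_0,E_1$ are again such sums. The
sequence stays exact on $\tilde D$. On both $X$ and $\tilde D$, the sections of
$F$ thus form the kernel of $H^0(E_0)\to H^0(E_1)$. So (\ref{main}.6) follows
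from (\ref{main}.5). \qed
\end{say}

\section{The Lefschetz property}\label{lef.sec}

\begin{say}[Meridians]\label{merid}
Let $W$ be a smooth, irreducible variety, $A\subsetneq W$ a Zariski closed subset
and $A_i$ its irreducible components of codimension $1$. A {\it meridian} of
$A_i$ is the boundary of a small holomorphic disc that crosses $A_i$
transversally at a smooth point of $A$, joined to the base point by a path in
$W\setminus A$. We need two standard facts; see \cite[Sec.1]{Nor83}.
\begin{enumerate}
\item The map $\pi_1(W\setminus A)\to\pi_1(W)$ is onto.
\item Its kernel is generated by meridians, and the meridians of each $A_i$ are
conjugate to one another.
\end{enumerate}
Indeed, a loop in general position misses $A$. A $2$-disc in general position
meets $A$ only in finitely many smooth points lying on the $A_i$, and does so
transversally. The conjugacy holds because
$A_i\setminus\operatorname{Sing}A$ is connected.
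\end{say}

\begin{prop}\label{lef.prop}
Let $\bar C$ be a smooth, connected, projective curve and $u:\bar C\to X$ a
morphism whose image meets every prime divisor. Let $X^0\subset X$ be a nonempty
Zariski open set and write $C^0_g:=(g\circ u)^{-1}(X^0)$. Then there is a dense
Zariski open $G^0\subset G$ such that $\pi_1(C^0_g)\to\pi_1(X^0)$ is onto for all
$g\in G^0$.
\end{prop}

Proof. Consider the morphism
$$
e:G\times\bar C\to X,\qquad e(g,c)=gu(c).
$$
On each slice $G\times\{c\}$ it is an orbit map, hence a fiber bundle with
connected fibers isomorphic to $H$. In particular, $e$ is smooth. Let
$B:=X\setminus X^0$, with its reduced structure. Then $\Sigma:=e^{-1}(B)$ is
reduced, proper over $G$ and of dimension $\leq\dim G$. So $\Sigma\to G$ is
finite and \'etale (possibly empty) over a dense Zariski open $G^0\subset G$.

Fix $g\in G^0$ and a base point $c\in C^0_g$. Let $\Gamma\subset\pi_1(X^0)$ be
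the image of $\pi_1(C^0_g)$.
\medskip

{\it Claim} \ref{lef.prop}.1. $\Gamma$ is a normal subgroup.
\smallskip

Set $W:=e^{-1}(X^0)$ and $W^0:=W\cap(G^0\times\bar C)$. Locally over $G^0$, in
the Euclidean topology, $W^0$ is the complement of finitely many disjoint
sections of $G^0\times\bar C\to G^0$. So $W^0\to G^0$ is a topological fiber
bundle, with fiber $C^0_g$. The image of $\pi_1(C^0_g)$ in $\pi_1(W^0)$ is the
kernel of $\pi_1(W^0)\to\pi_1(G^0)$, hence normal. It is now enough to see that
both maps
$$
\pi_1(W^0)\to\pi_1(W)\to\pi_1(X^0)
$$
are onto. The first is onto by (\ref{merid}.1). The second is onto because
already the slice $W\cap(G\times\{c\})\to X^0$ is a fiber bundle with connected
fibers.
\medskip

{\it Claim} \ref{lef.prop}.2. $\Gamma$ contains a meridian of each codimension
$1$ component $B_i$ of $B$.
\smallskip

The image of $u$ meets $g^{-1}B_i$, so $gu(c_i)\in B_i$ for some $c_i\in\bar C$.
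At the point $(g,c_i)$, the map $\Sigma\to G$ is \'etale, so $\Sigma$ is a smooth
hypersurface transversal to $\{g\}\times\bar C$. Since $e$ is smooth, $B$ is
smooth at $gu(c_i)$ and $g\circ u$ is transversal to $B$ at $c_i$. A small loop
around the puncture $c_i$ of $C^0_g$ therefore maps to a meridian of $B_i$.
\medskip

By the two claims and (\ref{merid}.2), $\Gamma$ contains the kernel of
$\pi_1(X^0)\to\pi_1(X)$. As $X$ is simply connected, $\Gamma=\pi_1(X^0)$. \qed

\begin{say}[Proof of (\ref{main}.16) $\Rightarrow$ (\ref{main}.9--12)]
Take $C\subset Z$ as in Lemma \ref{curve.lem}.

Given $v:\tilde Z\to Z$, let $\bar C$ be the normalization of an irreducible
curve in $\tilde Z$ that maps onto $C$. Proposition \ref{lef.prop} applies to the
induced map $u:\bar C\to X$, and $C^0_g\to X^0$ factors through
$(g\circ v)^{-1}(X^0)$. This proves (\ref{main}.12) and its special case
(\ref{main}.11).

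Given $p:\tilde D\to D$, let $\bar C$ be the normalization of an irreducible
component of $p^{-1}(C)$. It is a compact Riemann surface, so the induced map
$u:\bar C\to X$ is algebraic, with image $C$, and Proposition \ref{lef.prop}
applies again. Since $G^0$ is dense in the Euclidean topology, we can take
$g\in G^0$ so close to $1$ that $g\circ u$ is homotopic to $u$ within $D$. The
map $u$ lifts to $\tilde D$, hence so does $g\circ u$. Thus $C^0_g\to X^0$
factors through $p^{-1}(X^0)$. This proves (\ref{main}.10) and its special case
(\ref{main}.9), and with them Theorem \ref{main}. \qed
\end{say}

\end{document}
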